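\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Truncation of the head pressure and the singular set of steady hyperdissipative Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the steady $5$-dimensional Navier--Stokes equations with dissipation $(-\Delta)^s$, $1<s<\frac76$, we show that the singular set of a suitable weak solution is null for the Hausdorff gauge $r^{7-6s}\log^\alpha(1/r)$ whenever $\alpha<\frac14(6s^2+5s+6)$. It is empty for a range of $s$ below $\frac76$ that depends on the size of the solution. Both results come from a Caccioppoli inequality with subcubic growth. We also show that the power $7-6s$ cannot be lowered for the steady Navier--Stokes inequality.
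\end{abstract}

\section{Introduction}

We consider the system
\begin{align}
\begin{cases}(-\Delta)^su+(u\cdot\nabla)u+\nabla p=f,\\ \Div u=0\end{cases}\label{NS}
\end{align}
in $\R^5$, with a divergence-free force $f$. A point is regular if $u$ is bounded near it, and the remaining points form the singular set $\mc S$. Our results concern the size of $\mc S$ in the supercritical hyperdissipative range $1<s<\frac76$.

\subsection{Previous results}

For $s=1$, Struwe \cite{St1} proved $\mc H^1(\mc S)=0$ for suitable weak solutions, the steady counterpart of the theorem of Caffarelli--Kohn--Nirenberg \cite{CKN}. Li--Yu \cite{LY} recently replaced Hausdorff measure by Minkowski content when $f=0$. The case $s<1$ was studied by Tang--Yu \cite{TY} and Guo--Men \cite{GM}. For $s\in(1,2)$, E.~Chen \cite{Chen}, building on Colombo--De Lellis--Massaccesi \cite{CDM}, proved that if $f\in L^q$ with $q>\frac5{2s}$, then
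\begin{align}
\mc H^{7-6s}(\mc S)=0\quad\text{for }s<\tfrac76,\qquad \mc S=\emptyset\quad\text{for }s\ge\tfrac76.\label{chen}
\end{align}

For the non-steady equations in $\R^3$, logarithmic refinements of \cite{CKN} began with Choe--Lewis \cite{CL}, who obtained the gauge $r\log^\alpha(1/r)$ for $\alpha<\frac3{44}$. Lei--Ren \cite{LR} reached $\alpha=1$. The best exponent known to us is $\alpha=2$, which Liu--Peng \cite{LP} have now obtained for hyperdissipation as well; their paper gives the full history. Colombo--Haffter \cite{CH} proved regularity slightly below the critical order, in a range depending on the data. In the other direction, Scheffer \cite{Sch} (see also \cite{Oz}) showed that the dimension in \cite{CKN} cannot be lowered for fields that satisfy only the local energy inequality and the pressure equation.

The steady problem has an additional structure: up to viscous and forcing terms, the head pressure $H=\frac12|u|^2+p$ is constant along streamlines. For $s=1$ it obeys a maximum principle, which Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR} and Struwe \cite{St2} used to study regular solutions. No such principle is available for $s>1$.

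\subsection{Main results}

Set
\[
\kappa(s)=\frac{6s^2+5s+6}{4},
\]
which increases from $\frac{17}4$ to $5$ as $s$ goes from $1$ to $\frac76$. Our main theorem strengthens the first part of \eqref{chen} under the same hypotheses.

\begin{Thm}\label{main}
Let $s\in(1,\frac76)$, and let $(u,p)$ be a suitable weak solution of \eqref{NS} as in Definition \ref{suitable}, with $f\in L^q(\R^5)$ for some $q>\frac5{2s}$. Then
\[
\mc H^h(\mc S)=0\quad\text{for}\quad h(r)=r^{7-6s}\log^\alpha(1/r)\quad\text{and every }\alpha<\kappa(s).
\]
Here $\mc H^h(E)=\lim_{\eps\to0}\inf\{\sum_ih(r_i):E\subset\bigcup_iB_{r_i}(x_i),\ r_i<\eps\}$.
\end{Thm}

The second part of \eqref{chen} extends below the critical order.

\begin{Thm}\label{below}
For every $\eps>0$ there is $c>0$ with the following property. If $(u,p)$ and $f$ are as in Theorem \ref{main}, $M\ge1$, and
\[
\|u\|_{\dot H^s}+\|f\|_{L^q}\le M,\qquad 7-6s\le cM^{-\frac25-\eps},
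\]
then $\mc S=\emptyset$.
\end{Thm}

Both theorems are consequences of the following inequality.

\begin{Thm}\label{cacc}
Let $s_0\in(1,\frac76)$ and $\gamma>1/(\kappa(s_0)-1)$. There are $\tau\in(0,\frac{s_0-1}2]$ and $C>0$ such that for $s\in[s_0,\frac76)$ every suitable weak solution satisfies
\[
\|u\|_{H^s(B_1)}^2\le C(D+D^{1+\gamma}),\qquad D=\|u\|^2_{H^{s-\tau}(B_4)}+\int_{\R^5}\frac{|u|^2\,dx}{(1+|x|)^6}+\|f\|_{L^2(B_4)}^2.
\]
\end{Thm}

The energy flux is cubic in $u$, so a direct estimate gives $\gamma=\frac12$. With that value our argument would only give $\alpha<3$. Theorem \ref{cacc} allows $\gamma=\frac4{13}$ for every $s$.

It is natural to ask whether $\mc S$ is always empty, or at least has dimension below $7-6s$ by a fixed amount. We do not settle this, and we do not claim that $\kappa(s)$ is optimal. We do show that neither statement can be deduced from the local energy inequality and the pressure equation, the two relations behind the maximum principle at $s=1$.

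\begin{Thm}\label{sharp}
Let $s\in(1,\frac76)$ and $0<d<7-6s$. There are a compact set $\mc C$ of Hausdorff dimension $d$ and a compactly supported divergence-free $u\in H^s(\R^5)$, smooth outside $\mc C$, such that
\[
|u|\le C\dist(\cdot,\mc C)^{1-2s},\qquad\liminf_{r\to0}r^{6s-8}\int_{B_r(x)}|u|^3>0\quad\text{for all }x\in\mc C.
\]
With $p=R_iR_j(u_iu_j)$ and $f=0$, the local energy inequality \eqref{LEI} holds for all test functions supported in a neighborhood of $\mc C$.
\end{Thm}

As in Scheffer's theorem, these fields are not asserted to solve \eqref{NS}.

Section \ref{prelim} contains definitions and preliminary estimates. Theorem \ref{cacc} is proved in Section \ref{energy}. Section \ref{decay} proves Theorem \ref{below} and a decay estimate, from which Theorem \ref{main} follows by the covering argument in the Appendix. Section \ref{example} proves Theorem \ref{sharp}.

Regarding notation, we put $\sigma=s-1$ and $\delta=7-6s$. The Riesz transforms are $R_i$, and $\langle\cdot,\cdot\rangle_s$ is the inner product of $\dot H^s$. A cutoff between two balls is a smooth function with values in $[0,1]$ that equals $1$ on the smaller ball and $0$ outside the larger. We fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

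We end with a discussion of the arguments. To estimate the flux $\int Hu\cdot\nabla\varphi$ we truncate $H$ at a level $K$. The fluid with $|H|>K$ occupies a small part of a well-chosen sphere. The rest of the flux is followed inward, using the equation, until the speed reaches a second level $V$, where little mass can pass. The viscous cost of doing so is only linear in $V^2/K$, by a composition estimate of Bourdaud--Meyer \cite{BM}, and no sign is needed. Testing with functions of $H$ and working on its level sets are familiar for $s=1$ \cite{FR,KPR}. Our splitting of $\mc S$ by the growth of the scaled energy comes from \cite{CL}, and the summation over scales is in the spirit of \cite{LR}. The table compares the resulting gauges.
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
$s>1$&Non-steady, $n=3$&Steady, $n=5$\\\hline
Power gauge&$r^{5-4s}$ \cite{CDM}&$r^{7-6s}$ \cite{Chen}\\\hline
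Exponent of $\log(1/r)$&$2$ \cite{LP}&any $\alpha<\kappa(s)$ (Theorem \ref{main})\\\hline
\end{tabular}}
\end{center}
Theorem \ref{sharp} borrows from \cite{Sch} the use of rotationally symmetric fields repeated along a Cantor set. Its mechanism is specific to hyperdissipation: for $1<s<2$ the kernel of $(-\Delta)^s$ is positive off the diagonal.

\section{Suitable weak solutions and preliminary estimates}\label{prelim}

\subsection{Suitable weak solutions}

\begin{Def}\label{suitable}
A pair $u\in\dot H^s(\R^5)\subset L^{\frac{10}{5-2s}}$, $p\in L^{\frac5{5-2s}}(\R^5)$ is a suitable weak solution if it solves \eqref{NS} in distributions and
\begin{align}
\langle u,\varphi u\rangle_s\le\int\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\varphi+\int\varphi f\cdot u\qquad\text{for all }0\le\varphi\in C_0^\infty(\R^5).\label{LEI}
\end{align}
\end{Def}

\begin{Rem}
In \cite{Chen} the inequality is written with the extension $u^*$ of $u$ to $\R^6_+$ and a test function $\Phi$ with trace $\varphi$. The extension terms there add up to $c_{n,s}\int y^b\,\overline\Delta_bu^*\cdot\overline\Delta_b(\Phi u^*)$. Integrating by parts, this equals $\langle u,\varphi u\rangle_s$. So the solutions of \cite{Chen} satisfy Definition \ref{suitable}.
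\end{Rem}

Since $\Div f=0$, we have $p=R_iR_j(u_iu_j)$. Suitability is preserved by the scaling
\begin{align}
(u,p,f)\mapsto\big(r^{2s-1}u,\ r^{4s-2}p,\ r^{4s-1}f\big)(x+r\,\cdot).\label{scaling}
\end{align}
We use the following $\eps$-regularity theorem.

\begin{theorem}[{\cite[Theorem 3]{Chen}}]\label{epsreg}
Let $f\in L^q$ with $q>\frac5{2s}$. There is $\bar\eps>0$ such that $x$ is a regular point of a suitable weak solution whenever
\[
\liminf_{r\to0}r^{2s-1}\bigg[\Big(\fint_{B_r(x)}|u|^3\Big)^{\frac13}+r^{2s-1}\Big(\fint_{B_r(x)}|p|^{\frac32}\Big)^{\frac23}+\sup_{R\ge r/4}\Big(\frac{r^{3s}}{R^{3s}}\fint_{B_R(x)}|u|^2\Big)^{\frac12}\bigg]<\bar\eps.
\]
\end{theorem}

\subsection{Local energies}

The measure
\[
d\mu=\frac{|\nabla u(y)-\nabla u(z)|^2}{|y-z|^{5+2\sigma}}\,dy\,dz
\]
on $\R^5\times\R^5$ has total mass comparable to $\|u\|^2_{\dot H^s}$. For $k\in\mathbb Z$, $r_k=2^{-k}$ and $0<\tau\le\sigma/2$, define
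\[
E_k(x)=\mu\big(B_{r_k}(x)^2\big),\qquad E_k'(x)=\int_{B_{r_k}(x)^2}\Big(\frac{|y-z|}{r_k}\Big)^{2\tau}d\mu,\qquad\widehat E_k(x)=\sup_{i\ge0}3^{-i}E_{k-i}(x).
\]
After multiplication by $r_k^{-\delta}$ these quantities are scale invariant.

\begin{Lem}\label{poinc}
Let $\mc D=\sum_{i\ge0}4^{-i}E'_{-i}(0)$. Then
\[
\|u\|^2_{H^{s-\tau}(B_4)}\le C\mc D,\qquad\Big(\fint_{B_R}|u|^3\Big)^{\frac23}\le CR^{2\sigma-1}\mc D\quad\text{for }R\ge1.
\]
Consequently there is $\eps_0>0$ such that $\liminf_{k\to\infty}r_k^{-\delta}\widehat E_k(x)>\eps_0$ for all $x\in\mc S$.
\end{Lem}

\begin{proof}
For $R=2^i$, the mean square oscillation of $\nabla u$ on $B_R$ is at most $CR^{2\sigma-5}E'_{-i}(0)\le CR^{2\sigma-3}\mc D$. The averages of $\nabla u$ and $u$ on $B_R$ tend to zero as $R\to\infty$. Summing over dyadic radii therefore gives $\fint_{B_R}|\nabla u|^2\le CR^{2\sigma-3}\mc D$. The Sobolev--Poincar\'e inequality and a second summation, which converges since $2\sigma<1$, give the bound for $u$. The squared $H^{\sigma-\tau}(B_4)$ seminorm of $\nabla u$ is a multiple of $E'_{-2}(0)$, so both estimates hold.

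By the Calder\'on--Zygmund theorem,
\[
\|p\|_{L^{3/2}(B_1)}\le C\|u\|^2_{L^3(B_2)}+C\int_{|y|>2}|u|^2|y|^{-5}\le C\mc D.
\]
Since $\mc D\le C\widehat E_0(0)$, the last assertion follows from \eqref{scaling} and Theorem \ref{epsreg}.
\end{proof}

\subsection{A composition estimate}

The next lemma is essentially contained in \cite{BM}. We include a proof because we need the bound to be linear.

\begin{Lem}\label{comp}
Let $0<\nu<\frac12$, $F(0)=0$ and $F'\in C_0^\infty(\R\setminus\{0\})$. Then $\|F(g)\|_{H^{1+\nu}}\le C\|g\|_{H^{1+\nu}}$ for all $g\in C_0^\infty(\R^5)$, with $C$ locally uniform in $\nu$.
\end{Lem}

\begin{proof}
The squared norm is equivalent to a sum of integrals of squared norms along coordinate lines, so we may work on $\R$. Write $[\cdot]$ for the $H^\nu$ seminorm. The function $F'(g)$ is an integral of the indicators of $\{g>k\}$, $k>0$, and $\{g<k\}$, $k<0$, against $\pm F''(k)\,dk$. It thus suffices to prove $[g'1_{\{g>k\}}]\le C[g']$ for $k>0$. If $I$ runs over the components of $\{g>k\}$, then
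\[
[g'1_{\{g>k\}}]^2\le[g']^2+C\sum_I\int_I|g'|^2\dist(\cdot,\partial I)^{-2\nu}.
\]
On each $I$ we have $\int_Ig'=0$. By the fractional Hardy inequality \cite[Theorem 1.4.4.4]{Gr}, Poincar\'e's inequality and scaling, each integral is at most $C[g']^2_{H^\nu(I)}$. These terms sum to at most $C[g']^2$.
\end{proof}

\section{A subcubic energy inequality}\label{energy}

In this section we prove Theorem \ref{cacc}. Let $0<\tau\le\frac{s_0-1}2$, to be fixed at the end, and put $t=s-\tau>1$ and $t'=s+\tau<\frac54$. Constants depend only on $s_0$ and $\tau$.

\subsection{Localization}

Let $w=\theta u$, where $\theta$ is a cutoff between $B_3$ and $B_{7/2}$, so that $\|w\|^2_{H^t}\le CD$. The function $p-R_iR_j(w_iw_j)$ is harmonic in $B_3$, and its first two derivatives are bounded by $CD$ in $B_{11/4}$. Up to a constant, which plays no role, it agrees in $B_{5/2}$ with some $\pi\in C_0^\infty(B_3)$ satisfying $\|\pi\|_{C^2}\le CD$. In this section we write
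\[
H=\tfrac12|w|^2+R_iR_j(w_iw_j)+\pi,\qquad\omega_{ij}=\partial_jw_i-\partial_iw_j,\qquad g=f-(-\Delta)^s(u-w).
\]
Then $\|g\|^2_{L^2(B_{5/2})}\le CD$, and in $B_{5/2}$ we have
\begin{align}
(-\Delta)^sw+\omega w+\nabla H=g,\qquad\langle w,\varphi w\rangle_s\le\int Hw\cdot\nabla\varphi+\int\varphi g\cdot w.\label{local}
\end{align}
Products of two $H^1(\R^5)$ functions lie in $W^{1,5/4}\subset L^{3/2}$. Hence, for $|y|\le1$,
\begin{align}
\|H\|_{W^{1,5/4}}\le CD,\qquad\|H(\cdot+y)-H\|_{W^{1,5/4}}\le CD|y|^{t-1}.\label{Hreg}
\end{align}

\begin{Lem}\label{commutator}
Let $0<\ell\le1$, and let $\phi$ be a cutoff between $B_1$ and $B_2$ with $|\nabla\phi|+\ell|\nabla^2\phi|\le C$. Then
\[
\|u\|^2_{H^s(B_1)}\le C\ell^{-1/2}D+C\Big|\int Hw\cdot\nabla\phi^2\Big|.
\]
\end{Lem}

\begin{proof}
Put $z=\phi w$ and $A=(-\Delta)^\sigma$. In terms of $L^2$ inner products,
\[
\langle z,z\rangle_s-\langle w,\phi^2w\rangle_s=([A,\phi]\nabla w,\nabla z)+(A(w\otimes\nabla\phi),\nabla z)-(\nabla w,A(z\otimes\nabla\phi)).
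\]
The kernel of $[A,\phi]$ is bounded by the integrable function $C\min(1,|y|)|y|^{-5-2\sigma}$. By interpolation, $w\otimes\nabla\phi$ and $z\otimes\nabla\phi$ have $H^{2\sigma}$ norms at most $C\ell^{-2\sigma}\|w\|_{H^1}$. The right side is therefore at most $C\ell^{-1/2}D$. Now use \eqref{local} with $\varphi=\phi^2$.
\end{proof}

The flux is always at most $CD^{3/2}$, so Theorem \ref{cacc} holds when $D\le1$. From now on $D>1$.

\subsection{Truncation at large amplitude}

Fix $\varrho\in C_0^\infty(B_{1/2})$ with integral $1$ and vanishing moments of orders $1$ to $14$. For $j\ge0$ put $\varrho_j=2^{5j}\varrho(2^j\cdot)$, $v_j=\varrho_j*w$ and $H_j=\varrho_j*H$. Quantities with index $-1$ are zero. We first construct one function that controls both the velocity and the nonlocal pressure pointwise.

\begin{Lem}\label{major}
There are smooth $a_j>0$ with $\|a_j\|_{L^2(B_3)}\le C2^{-jt}D^{1/2}$ such that, with $W_j=\sum_{i\le j}a_i$ and $m=0,1,2$,
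\[
|\nabla^ma_j|+|\nabla^m(v_j-v_{j-1})|\le C2^{jm}a_j,\qquad|\nabla^m(H_j-H_{j-1})|\le C2^{jm}a_jW_j.
\]
In particular $|v_j|\le CW_j$ and $|H_j|\le CW_j^2$.
\end{Lem}

\begin{proof}
Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $k_j=2^{5j}\langle2^j\cdot\rangle^{-6}$. Define
\[
b_0=D^{1/2},\qquad b_j^2=k_j*\big(|w-v_j|^2+|w-v_{j-1}|^2\big)\quad(j\ge1),\qquad a_j=\sum_{i\le j}4^{i-j}b_i.
\]
The $L^2$ bound holds because $\|w-v_j\|_{L^2}\le C2^{-jt}D^{1/2}$ and $t<2$. The properties of $k_j$ give $|\nabla^mb_j|\le C2^{jm}b_j$ and
\begin{align}
b_i(y)\le C\langle2^j(x-y)\rangle^3b_i(x)\qquad(i\le j).\label{slow}
\end{align}
For $j\ge1$ we have $v_j-v_{j-1}=\varrho_j*(w-v_{j-1})-\varrho_{j-1}*(w-v_j)$. Thus $|\nabla^m(v_j-v_{j-1})|\le C2^{jm}b_j$, which is also clear for $j=0$. By Cauchy--Schwarz, $(\sum_{i\le j}2^ib_i)^2\le4^ja_jW_j$, and so
\begin{align}
|\nabla^2(v_j\otimes v_j)|\le C4^ja_jW_j.\label{square}
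\end{align}

The bound for $H_0$ follows from \eqref{Hreg}. For $j\ge1$,
\[
H_j-H_{j-1}=\mc K_j*(w\otimes w)+(\varrho_j-\varrho_{j-1})*\pi,
\]
where $\mc K_j$ annihilates affine functions and $|\nabla^m\mc K_j|\le C2^{j(5+m)}\langle2^j\cdot\rangle^{-20}$. By Taylor's formula, \eqref{slow} and \eqref{square}, we have $|\nabla^m\mc K_j*(v_j\otimes v_j)|\le C2^{jm}a_jW_j$. The difference $w\otimes w-v_j\otimes v_j$ is bounded by $CW_j|w-v_j|+|w-v_j|^2$, so by \eqref{slow} it contributes at most $C2^{jm}(W_jb_j+b_j^2)$. Finally, $\pi$ contributes at most $C2^{jm}4^{-j}D\le C2^{jm}a_jW_j$.
\end{proof}

Let $J$ be the least integer with $2^{J(s_0-1)/2}\ge D$, and set
\[
v=v_J,\qquad W=W_J,\qquad\oD=2^{4\tau J}D\le CD^{1+8\tau/(s_0-1)}.
\]
Then $\Div v=0$ in $B_{5/2}$. By \eqref{Hreg} and the choice of $J$,
\begin{align}
\|w-v\|_{H^1}\le CD^{-1/2},\qquad\|H-H_J\|_{W^{1,5/4}}\le C.\label{errors}
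\end{align}

\begin{Lem}\label{trunc}
For every $V>0$, the functions $W$, $\zeta(W/V)v$ and $\zeta(W/V)H_J/V$ have $H^{t'}(B_3)$ norms at most $C\oD^{1/2}$.
\end{Lem}

\begin{proof}
Let $Y_j$ be $v_j$ or $H_j/V$, and put $G_j=\zeta(W_j/V)Y_j$. Where $W_j\le2V$ we have $|Y_j|\le CV$ and $|\nabla^m(Y_i-Y_{i-1})|\le C2^{im}a_i$ for $i\le j$. In
\[
G_j-G_{j-1}=\zeta(W_j/V)(Y_j-Y_{j-1})+\big(\zeta(W_j/V)-\zeta(W_{j-1}/V)\big)Y_{j-1},
\]
the second term vanishes unless $W_{j-1}\le2V$. Hence $|G_j-G_{j-1}|\le Ca_j$. On the support of $G_j$ we also have $(\sum_{i\le j}2^ia_i)^2\le2V\sum_{i\le j}4^ia_i$, so the chain rule gives $|\nabla^2G_j|\le C\sum_{i\le j}4^ia_i$. Interpolating between $L^2$ and $H^2$,
\[
\|G_j-G_{j-1}\|_{H^{t'}(B_3)}\le C2^{j(t'-t)}D^{1/2}=C2^{2\tau j}D^{1/2}.
\]
The same bound holds for $a_j$. Sum over $j\le J$.
\end{proof}

\subsection{Proof of Theorem \ref{cacc}}

With $\kappa=\kappa(s)$, choose
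\[
L=\oD^{\frac1{\kappa-1}},\qquad r=L^{-\frac{s+2}4},\qquad V=L^2r^{1-2s},\qquad K=\frac{V^2}L,\qquad\nu=\frac4{2-s}>3.
\]
Since $\kappa=5-\delta(s+2)/4$, a direct computation gives
\begin{align}
V^2r^{5-2s}=\oD,\qquad KVr^4=K^{\frac{3-\nu}2}\oD^{\frac\nu2}=L\oD,\qquad\max(V,\oD)\le L^4\le L\oD.\label{param}
\end{align}
Let $\ell=2^{-j_0}$, where $j_0$ is the least integer with $2^{j_0}\ge L^2$.

\begin{Lem}\label{cutoff}
There is a cutoff $\phi$ as in Lemma \ref{commutator} such that, for each $c>0$,
\[
\int_{\{W^2>cK\}}W^3|\nabla\phi|\le C_cL\oD.
\]
\end{Lem}

\begin{proof}
Split $W=W'+W''$, where $W'$ contains the terms with $j\le j_0$. On $\{W^2>cK\}$ we have $W^3\le C_cK^{(3-\nu)/2}(W')^\nu+C(W'')^3$.

By Lemma \ref{major}, the values of $a_j$ at points within distance $2^{-j}$ are comparable. One consequence is $\|a_j\|_{L^3(B_2)}\le C2^{5j/6}\|a_j\|_{L^2(B_3)}\le C2^{-j/6}D^{1/2}$, whence
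\[
\int_{B_2}(W'')^3\le C\ell^{1/2}D^{3/2}\le CL\oD.
\]
Another is $\sup_{\partial B_\rho}a_j\le C2^{2j}\|a_j\|_{L^2(\partial B_\rho)}$ for $1\le\rho\le2$, and hence $\|a_j\|_{L^\nu(\partial B_\rho)}\le C2^{js}\|a_j\|_{L^2(\partial B_\rho)}$. Thus $m(\rho)=\|W'\|_{L^\nu(\partial B_\rho)}$ satisfies $\|m\|_{L^2(1,2)}\le C\oD^{1/2}$.

Divide $[1,2]$ into intervals of length $\ell$. The values of $m$ on each interval are comparable, so $m\le C\oD^{1/2}$ throughout at least half of them. Take $\phi$ radial, decreasing by the same amount on each of these intervals and constant on the others. Then $|\nabla\phi|+\ell|\nabla^2\phi|\le C$ and $\int(W')^\nu|\nabla\phi|\le C\oD^{\nu/2}$. We conclude by \eqref{param}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cacc}]
Let $\varphi=\phi^2$ and $\chi=\zeta(W/V)$, and let $T(h)=\int_0^h\zeta(|k|/K)\,dk$. By \eqref{Hreg} and \eqref{errors}, replacing $Hw$ by $H_Jv$ changes the flux by at most $CD^{1/2}$. The function $H_J-\chi T(H_J)$ is bounded by $CW^2$ and vanishes unless $W^2>cK$. Lemma \ref{cutoff} and an integration by parts therefore give
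\begin{align}
\Big|\int Hw\cdot\nabla\varphi\Big|\le CL\oD+\Big|\int\varphi T(H_J)v\cdot\nabla\chi\Big|+\Big|\int\Psi\cdot\nabla H_J\Big|,\qquad\Psi=\varphi\chi T'(H_J)v.\label{split}
\end{align}

For the first integral on the right, Lemma \ref{trunc} and the Sobolev embedding bound $W$ in $L^{10/(5-2s)}(B_2)$ and $\nabla W$ in $L^{10/(7-2s)}(B_2)$ by $C\oD^{1/2}=CVr^{(5-2s)/2}$. In particular $|B_2\cap\{W>V\}|\le Cr^5$. By H\"older's inequality the integral is at most
\[
CK\int_{B_2\cap\{W>V\}}|\nabla W|\le CK\cdot Vr^{\frac{5-2s}2}\cdot r^{\frac{3+2s}2}=CL\oD.
\]

For the second integral we test the equation in \eqref{local} with the smooth field $\Psi$. Since $\Psi$ is parallel to $v$ and $\omega$ is antisymmetric, $\Psi\cdot\omega v=0$. Hence
\[
\int\Psi\cdot\nabla H_J=\int\Psi\cdot\nabla(H_J-H)-\int\Psi\cdot\omega(w-v)+\int g\cdot\Psi-\langle w,\Psi\rangle_s.
\]
As $|\Psi|\le\min(CV,|v|)$, the first three terms are bounded by $C(V+D)\le CL\oD$, by \eqref{errors}. The last is bounded by $\|w\|_{H^t}\|\Psi\|_{H^{t'}}$.

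To estimate $\Psi$, let $\widetilde H$ be $\zeta(W/2V)H_J$ times a fixed cutoff between $B_2$ and $B_{5/2}$. Then $\Psi=\varphi\chi v\,(1+F(\widetilde H/K))$ with $F(k)=\zeta(|k|)-1$. By interpolation between $H^1$ and $H^2$, multiplication by $\varphi$ has norm at most $C\ell^{1-t'}\le CL$ on $H^{t'}$. The product rule in $H^{t'}\cap L^\infty$ and Lemmas \ref{comp} and \ref{trunc} now yield
\[
\|\Psi\|_{H^{t'}}\le C\|\varphi\chi v\|_{H^{t'}}+C\frac VK\|\widetilde H\|_{H^{t'}}\le C\Big(L+\frac{V^2}K\Big)\oD^{1/2}\le CL\oD^{1/2}.
\]
Thus \eqref{split} is at most $CL\oD$, and Lemma \ref{commutator} gives
\[
\|u\|^2_{H^s(B_1)}\le CL\oD\le CD^{(1+\frac{8\tau}{s_0-1})(1+\frac1{\kappa(s_0)-1})}.
\]
For small $\tau$ the exponent is at most $1+\gamma$.
\end{proof}

\section{Decay estimates}\label{decay}

Let $1/\kappa(s_0)<\beta<1$ and apply Theorem \ref{cacc} with $\gamma=\beta/(1-\beta)$. An inequality $e\le C(D+D^{1+\gamma})$ implies $e\le C(1+e)^\beta D$. For $r\le1$, the force in \eqref{scaling} has $L^2(B_4)$ norm at most $Cr^{4s-1-5/q}\|f\|_{L^q}\le Cr\|f\|_{L^q}$. Using Lemma \ref{poinc}, we obtain for all $x$ and all $k\ge0$
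\begin{align}
E_k(x)\le C\big(1+r_k^{-\delta}E_k(x)\big)^\beta\Big(\sum_{i\ge0}4^{-i}E'_{k-i}(x)+r_k^{\delta+2}\|f\|^2_{L^q}\Big).\label{rec}
\end{align}
Unlike $E_k$, the quantities $E_k'$ are summable over scales. A geometric series gives
\begin{align}
\sum_{l\ge k}E_l'(x)\le CE_k(x).\label{sum}
\end{align}

\subsection{Proof of Theorem \ref{below}}

We may assume $\eps<1$. Take $\beta=\frac15+\frac\eps2$, and $s_0$ so close to $\frac76$ that $\beta>1/\kappa(s_0)$. For small $c$ we have $s\ge s_0$. Fix $x$ and put $F_k=\max(\widehat E_k(x),3^{-k}M^2)$. Then $F_0\le C_0M^2$ and $F_{k+1}=\max(E_{k+1},F_k/3)\le F_k$.

Suppose that $r_k^{-\delta}F_k\le C_0M^2$, that $m\delta\le1$, and that $F_{k+m}>F_k/4$. For $k\le l\le k+m-2$ we have
\[
F_k/4<F_{l+2}\le\max(E_l,F_k/9),
\]
so $E_l>F_k/4$. Also $r_l^{-\delta}E_l\le2C_0M^2$. Summing \eqref{rec} over these $l$ and using \eqref{sum},
\[
\frac{m-1}4F_k\le CM^{2\beta}\Big(\sum_{i\ge0}4^{-i}E_{k-i}+4^{-k}M^2\Big)\le C_1M^{2\beta}F_k.
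\]
This is impossible for $m=\lceil4C_1M^{2\beta}\rceil+2$, and this $m$ satisfies $m\delta\le1$ when $c$ is small. Therefore $F_{k+m}\le F_k/4$, and so $r_{k+m}^{-\delta}F_{k+m}\le\frac12r_k^{-\delta}F_k$. By induction $r_{jm}^{-\delta}F_{jm}\to0$ as $j\to\infty$, and $x$ is regular by Lemma \ref{poinc}.\qed

\subsection{Singular points of moderate energy}

\begin{Prop}\label{moderate}
In the setting of Theorem \ref{main}, let $1<\alpha<\kappa(s)$ and $k_0\ge1$. Let $Z$ be the set of $x$ such that
\[
E_k(x)\le k^\alpha r_k^\delta\quad\text{and}\quad\widehat E_k(x)\ge\eps_0r_k^\delta\qquad\text{for all }k\ge k_0.
\]
Then $\mc H^h(Z)=0$.
\end{Prop}

\begin{proof}
Take $s_0=s$ and $1/\kappa(s)<\beta<1/\alpha$. Put
\[
\Omega_k=\bigcup_{x\in Z}B_{r_k}(x)^2,\qquad\Phi_k=\mu(\Omega_k),\qquad d_k=\Phi_k-\Phi_{k+1}.
\]
The sets $\Omega_k$ decrease to a subset of the diagonal, so $\Phi_k=\sum_{j\ge k}d_j$. We will show that $\Phi_k$ decays faster than every power of $k$.

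\emph{Step 1: good scales.} Call $l\ge k_0$ good for $x\in Z$ if $E_l(x)=\widehat E_l(x)\ge\eps_0r_l^\delta$. Given a large $k$, let $l\le k$ maximize $3^lE_l(x)$. Then $E_l=\widehat E_l$ and $3^lE_l\ge\eps_03^kr_k^\delta$. Since $\mu$ is finite and $\delta<1$, this forces $l\ge k_0$ for large $k$, uniformly in $x$. It also gives
\[
\eps_0(3/2)^{k-l}\le r_l^{-\delta}E_l(x)\le k^\alpha.
\]
So every $x\in Z$ has a good scale in $I_k=[k-C\log k,k]$.

Let $X_l$ be a maximal $r_l/2$-separated subset of the points of $Z$ for which $l$ is good. The balls $B_{r_l}(x)$ with $x\in X_l$ and $l\in I_k$ cover $Z$, and their squares cover $\Omega_{k+1}$.

\emph{Step 2: counting.} A ball of radius $r_{l-i}$ contains at most $C3^i$ points of $X_l$. Indeed, suppose it contains $n$ of them, and let $x$ be one with the least $E_l$. By bounded overlap, $nE_l(x)\le CE_{l-i-2}(x)\le C3^iE_l(x)$. Since $|y-z|\le2r_j$ on $\Omega_j$, it follows that
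\[
\sum_{x\in X_l}E'_{l-i}(x)\le C3^i\sum_{j\ge0}4^{-\tau j}d_{l-i+j}.
\]
At a large good scale the force term in \eqref{rec} can be absorbed by the left side. Hence, for all $k$ beyond some $k_1$,
\begin{align}
\Phi_{k+1}\le\sum_{l\in I_k}\sum_{x\in X_l}E_l(x)\le Ck^{\alpha\beta}\sum_{l\in I_k}\sum_{i,j\ge0}(3/4)^i4^{-\tau j}d_{l-i+j}.\label{hole}
\end{align}

\emph{Step 3: moments.} Let $\mc M_N=\sum_{j\in\mathbb Z}(1+j_+)^Nd_j$, so that $\mc M_0<\infty$, and put $\eps=(1-\alpha\beta)/2$. Multiply \eqref{hole} by $k^{N+\eps-1}$ and sum over $k\ge k_1$. Each $l$ belongs to $I_k$ for at most $C\log l$ values of $k$, all comparable to $l$. Also $l\le(1+i)(1+(l-i+j)_+)$. We obtain
\[
\sum_jd_j\sum_{k_1\le k<j}k^{N+\eps-1}\le C_N\mc M_N.
\]
Thus $\mc M_N<\infty$ implies $\mc M_{N+\eps}<\infty$. All moments are finite, and $\Phi_k=O(k^{-N})$ for every $N$. For the cover from Step 1, bounded overlap gives
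\[
\sum_{l\in I_k}\sum_{x\in X_l}h(r_l)\le\eps_0^{-1}k^\alpha\sum_{l\in I_k}\sum_{x\in X_l}E_l(x)\le Ck^\alpha\sum_{l\in I_k}\Phi_l\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{example}

This section is independent of Sections \ref{energy} and \ref{decay}, and its notation is local. We look for $u=AU+v$, where $U$ is a pure swirl with head pressure $H$, the field $v$ has no swirl, and $A$ is large. To leading order in $A$, the inequality to be solved is
\[
U\cdot(-\Delta)^sU+v\cdot\nabla H\le0.
\]
The field $v$ can redistribute the first term along the level sets of $H$. We first build a self-similar swirl whose level sets all reach $\mc C$. We then add an oscillation that makes the total on each level set negative.

Put
\[
a=2s-1,\qquad\beta=d+2a\in(2,3),\qquad\gamma=\frac{\delta-d}{2a}>0.
\]
Write $x=(x',x'',t)\in\R^2\times\R^2\times\R$ and
\[
\rho=|x'|,\qquad\tilde\rho=|x''|,\qquad R^2=\rho^2+\tilde\rho^2,\qquad\eta^2=\tilde\rho^2+t^2.
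\]
Call a function or field \emph{symmetric} if it is invariant under $O(2)$ acting on $x'$. A symmetric function can be read as a function on $\R^7$ by letting $x'\in\R^4$. The Laplacian there is $\Delta_7=\Delta+2\rho^{-1}\partial_\rho$, and Bochner's relation gives $(-\Delta)^s(x_1\Omega)=x_1(-\Delta_7)^s\Omega$. To a symmetric $G$ with $\Delta_7G<0$ we associate
\begin{align}
\Omega=(-\Delta_7G)^{1/2},\qquad U=\Omega\,(-x_2,x_1,0,0,0),\qquad H=\tfrac12|U|^2-\Div(Gx').\label{swirl}
\end{align}
Since $\Div(U\otimes U)=-\Omega^2x'=\Delta(Gx')$, the function $-\Div(Gx')$ solves the pressure equation for $U$. Note that $H$ depends on $G$ linearly and locally.

\subsection{A self-similar swirl}

For a large integer $N$ let
\[
\lambda=N^{1/d},\qquad Q=\lambda^{2a},\qquad t_i=i(N\lambda)^{-1/2},\qquad\phi_i(x)=t_ie_5+x/\lambda\quad(1\le i\le N).
\]
Since $d<1$, the balls $\phi_i(B_4)$ are disjoint and lie in $B_{1/8}$. The attractor $\mc C$ of these maps has dimension $d$. For a word $w$ of length $|w|\ge0$, let $\phi_w$ be the corresponding composition. The images under the $\phi_w$ of $\mc A=\overline B_1\setminus\bigcup_i\phi_i(B_1)$ cover $\overline B_1\setminus\mc C$.

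Fix a smooth function $\ell>0$ of $(t,R)$ on $\R^5\setminus\mc C$, with $\ell=|x|$ outside $B_{1/2}$ and $\ell\circ\phi_i=\ell/\lambda$ on $B_2$. It is comparable to $\dist(\cdot,\mc C)$. Finally put
\[
\mc O=\{\tfrac12<|x|<1,\ \rho>\tfrac12|x|\},\qquad\mc R=\{x\in B_2\setminus\mc C:\ \rho>0,\ \nabla H\ne0\}.
\]

\begin{Lem}\label{base}
For large $N$ there is $G=G(\rho,\tilde\rho,t)$, smooth outside $\mc C$, with $\Delta_7G<0$ and the following properties.
\begin{enumerate}[(a)]
\item $G\circ\phi_i=QG$ on $B_2$, and $G=|x|^{-\beta}$ near $\overline{\mc O}$. Outside $B_{1/2}$, $G$ is a homogeneous function of $(\rho,\eta)$, and $H$ increases strictly with $\rho$ on each sphere.
\item Every point of $\mc R$ can be joined to points arbitrarily close to $\mc C$ by paths in $\mc R$ on which $H$ is constant. The zero sets of $H$ in $\mc O$ and in $\phi_i(\mc O)$ are also joined by such a path.
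\item There is a compact set $\mc A_0$ with $\overline{\mc O}\subset\mc A_0\subset\mc A\cap\mc R$ such that
\[
(-\Delta_7)^s\widetilde\Omega\le-\ell^{-2a-2}\quad\text{on }\textstyle\bigcup_w\phi_w(\mc A\setminus\mc A_0)
\]
whenever $\widetilde\Omega$ is smooth and symmetric, $\Omega/2\le\widetilde\Omega\le2\Omega$, and $\widetilde\Omega=\Omega$ outside $\bigcup_w\phi_w(\mc O)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $H^-(t,R)$ and $H^+(t,R)$ be the restrictions of $H$ to $\rho=0$ and to $\tilde\rho=0$, respectively. Let $\Gamma_i$ be the polygonal path from $(t,R)=(0,1)$ through $(t_i,1)$ to $(t_i,1/\lambda)$. We will arrange that $\Delta_7G<0$ and
\begin{gather}
\rho^{-1}H_\rho>\tilde\rho^{-1}H_{\tilde\rho},\qquad\tilde\rho^{-1}H_{\tilde\rho}>0\ \text{ if }\rho=0,\qquad H_{tt}<0\ \text{ if }R=0,\label{P1}\\
\big(\partial_t^2+\partial_R^2+(\beta-2)R^{-1}\partial_R\big)H^+>0,\label{P2}\\
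H^+>0\quad\text{on each }\Gamma_i.\label{P3}
\end{gather}
The quotients are extended by continuity.

\emph{Step 1: a first choice of $G$.} For $G=|x|^{-\beta}$ we have $\Delta_7G=-\beta(5-\beta)|x|^{-\beta-2}$ and
\begin{align}
H=|x|^{-\beta}\Big(\frac{\beta(7-\beta)}2\frac{\rho^2}{|x|^2}-2\Big).\label{model}
\end{align}
This function has no critical points and satisfies \eqref{P1}. The left side of \eqref{P2} equals $\beta((7-\beta)(\beta-1)-4)|x|^{-\beta-2}>0$. By linearity these differential inequalities hold for $G_0=N^{-1}\sum_i|x-t_ie_5|^{-\beta}$.

For $G_0$, the value $H^+(t_i,R)$ is a positive multiple of $\sum_kF((t_k-t_i)/R)$, where
\[
F(y)=\tfrac12\big((7-\beta)(\beta-1)-4\big)g(y)+\tfrac12(7-\beta)(yg(y))',\qquad g(y)=(1+y^2)^{-\beta/2}.
\]
As $g$ is a positive mixture of Gaussians, $\widehat g$ is positive and decreasing on $(0,\infty)$. Hence $\widehat F>0$, and Poisson summation gives $\sum_{k\in\mathbb Z}F(ky)>0$ for all $y>0$. By \eqref{model}, $F$ changes sign once on $(0,\infty)$, from positive to negative. So every partial sum $\frac12F(0)+\sum_{k=1}^mF(ky)$ is positive, and $H^+(t_i,R)>0$.

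As $N\to\infty$, both $G_0$ and $Q^{-1}G_0\circ\phi_i$ converge smoothly to $|x|^{-\beta}$ on $\{\frac14\le|x|\le4\}$, uniformly in $i$. Using fixed radial cutoffs, glue $G_0$ to $|x|^{-\beta}$ across $B_{1/2}\setminus B_{1/4}$, and to $Q|\phi_i^{-1}x|^{-\beta}$ across $\phi_i(B_4\setminus B_2)$. Extend inward by $G\circ\phi_i=QG$. For large $N$, which we now fix, the result is positive and satisfies $\Delta_7G<0$, (a) and \eqref{P1}--\eqref{P3}.

\emph{Step 2: property (c).} By \eqref{P1}, the critical points of $H$ in $\mc A$ with $\rho>0$ lie in $\{\tilde\rho=0\}$ and stay away from $R=0$. They form a compact subset of $\{\rho>0\}\cap B_{1/2}\setminus\bigcup_i\phi_i(\overline B_2)$. Let $\chi(\rho,\tilde\rho,t)$ be a cutoff supported in this open set and equal to $1$ near them. Take a nonzero $0\le b\in C_0^\infty(1,2)$ and add to $G$ the functions
\[
\eps^{3+s}G\,b\big(\rho/(\eps\ell)\big)\qquad\text{and}\qquad\eps^{3+s}\chi\,b(\tilde\rho/\eps),
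\]
the second together with its self-similar copies. The change is $O(\eps^{s-1})$ in $C^4(\mc A)$. For small $\eps$ it therefore preserves $\Delta_7G<0$, (a) and \eqref{P1}--\eqref{P3}. It vanishes near $\mc A\setminus\mc R$, and by \eqref{P1} this set does not change.

Near a point of $\mc A\setminus\mc R$, the change in $\Omega$ is $-\eps^{1+s}(c(x)\Delta_\xi b(|\xi|)+O(\eps))$, with $c(x)>0$, and is supported in $1\le|\xi|\le2$. Here $\xi\in\R^k$ is either $x'/(\eps\ell)$ with $k=4$, or $x''/\eps$ with $k=2$. Off the diagonal, the kernel of $(-\Delta_7)^s$ is a positive multiple of $|x|^{-7-2s}$. Integrating out the other $7-k$ variables leaves a positive multiple of $|\xi|^{-k-2s}$, and
\[
\int_{\R^k}\frac{\Delta_\xi b(|\xi|)}{|\xi|^{k+2s}}\,d\xi=(k+2s)(2+2s)\int_{\R^k}\frac{b(|\xi|)}{|\xi|^{k+2s+2}}\,d\xi>0.
\]
Hence $(-\Delta_7)^s\Omega\le C-c\eps^{1-s}$ on $\mc A\setminus\mc R$.

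The bound $\Omega\le CR^{-a-1}$ is scale invariant and locally integrable. After rescaling by $\phi_w$, the function $\widetilde\Omega$ differs from $\Omega$ only outside $B_2$ and on copies of $\mc O$, hence at a fixed distance from $\mc A\setminus\mc R$. Near that set, the difference contributes an amount bounded independently of $w$ and $\eps$. Fixing $\eps$ small, we obtain (c) by continuity.

\emph{Step 3: property (b).} Let $x\in\mc R$ and $K=H(x)$. Moving slightly within the level set, we may assume $\tilde\rho>0$. By \eqref{P1}, the part of $\{H=K\}$ where $\rho\tilde\rho>0$ has no critical points, and it is the product of a $2$-torus with
\[
\mc D=\{(t,R):\ R>0,\ H^-<K<H^+\}.
\]
We claim that the closure of each component $\mc D_0$ of $\mc D$ meets $\mc C$. Note that $H^-=-2G$ is negative and tends to $-\infty$ at $\mc C$. By \eqref{P3}, each point of $\mc C$ is the end of a path in $\{R>0,H^+>0\}$ coming from infinity, made of the ray $\{t=0,R\ge1\}$ and copies of the $\Gamma_i$.

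If $\mc D_0$ is unbounded, then $K=0$. Far from the origin $\mc D$ is then a single sector, so $\mc D_0$ contains these paths.

Suppose $\overline{\mc D}_0$ is compact and misses $\mc C$. The maximum of $H^+$ on it exceeds $K$. It is not attained in $\mc D_0$, by \eqref{P2}, nor on $R=0$, where $H^+=H^-$. So it is attained at a point with $R>0$ and $H^-=K$. By \eqref{P1}, the adjacent component of $\{H^-<K\}$ is the region under a graph over a bounded interval of $t$. This interval meets $\mc C$, since $H_{tt}<0$ on $R=0$. Along the graph $H^+>K$, so $\mc D_0$ contains a one-sided neighborhood of the whole graph. Follow one of the above paths to a point of $\mc C$ in the interval. After it crosses the graph for the last time it stays in $\mc D_0$, a contradiction.

The claim gives the required paths, except that they may leave $B_2$. By (a), a level set meets each sphere of radius at least $1$ in a connected set, so excursions can be replaced by paths on a sphere inside $B_2$. The last assertion of (b) follows by lifting $\Gamma_i$ with $K=0$.
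\end{proof}

\subsection{Transport along level sets}

A \emph{tube} over an interval $I$ is an open subset of $\mc R$ diffeomorphic to $I\times M$, with $M$ connected and $H$ as first coordinate. Flowing along $\nabla H/|\nabla H|^2$ shows that each path in Lemma \ref{base}(b) lies in a tube. For $g\in C_0^\infty(\mc R)$, let $H_\#g$ be the density of the image of $g\,dx$ under $H$. Write $g_1\sim g_2$ if $g_1-g_2=v\cdot\nabla H$ for a divergence-free $v\in C_0^\infty(\mc R)$.

\begin{Lem}\label{transport}
If $g_1,g_2$ are smooth and compactly supported in the same tube, and $H_\#g_1=H_\#g_2$, then $g_1\sim g_2$.
\end{Lem}

\begin{proof}
On each fiber, $g_1-g_2$ has zero integral for the coarea measure. Solve the divergence equation on the connected fibers, with compact support and smoothly in the parameter. This gives $X$ with $X\cdot\nabla H=0$ and $\Div X=g_1-g_2$. Put $S_{ij}=(X_i\partial_jH-X_j\partial_iH)/|\nabla H|^2$ and $v_j=\partial_iS_{ij}$. By antisymmetry, $\Div v=0$ and $v\cdot\nabla H=\partial_i(S_{ij}\partial_jH)=\Div X$.
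\end{proof}

By \eqref{model}, the zero set of $H$ in $\mc O$ is a cone on which $\rho^2/|x|^2\in(\frac13,\frac25)$. For small $K_0$, the set
\[
\mc B=\{x\in\mc O:\ |H|<K_0,\ \tfrac12<\eta<\tfrac7{10}\}\Subset\mc O
\]
is thus a tube, and it contains all points of $\partial B_{3/4}$ with $|H|<K_0$. On $\mc B$ we use $n=H$ and $\eta$ as coordinates. After integrating out the angles, $dx=j(n,\eta)\,dn\,d\eta$ with $j>0$. By Lemma \ref{base}(b) we may also assume that $\mc B$ is joined to each $\phi_i(\mc B)$ by a tube over $(-K_0,K_0)$. Put $K_1=K_0/(3Q)$.

For $g\in C_0^\infty(\mc R)$ and continuous compactly supported $\nu$ on $\R$, define
\begin{gather*}
g_w=\lambda^{(3a+1)|w|}g\circ\phi_w^{-1},\qquad\Sigma g=\sum_wg_w,\\
\mc T\nu(K)=Q^{-1-\gamma}\nu(K/Q),\qquad\mc P\nu(K)=\sum_{m\in\mathbb Z}|Q^mK|^{1+\gamma}\nu(Q^mK)\quad(K\ne0).
\end{gather*}
The choice of $\gamma$ gives $H_\#g_w=N^{-|w|}\mc T^{|w|}H_\#g$. The map $\mc P$ is continuous in the uniform norm on functions with a common compact support.

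\subsection{An oscillation near the zero level}

Let $\mc L=(-\partial_\theta^2)^s$ on $\mathbb T=\R/\mathbb Z$. Its kernel is again positive off the diagonal.

\begin{Lem}\label{profile}
There is $b\in C_0^\infty(\R\times\mathbb T)$, with mean zero in $\theta$ and $1+\partial_nb>0$, such that both numbers
\[
J_\pm=\iint\big(n+b(n,\theta)\big)_\pm^\gamma\,\mc Lb\ dn\,d\theta
\]
are negative. Here $y_\pm=\max(\pm y,0)$.
\end{Lem}

\begin{proof}
Take nonzero smooth $\psi_1,\psi_2:\mathbb T\to[0,1]$ with disjoint supports, and a large $B$. Let $n+b$ pass, affinely in $n$, through the ordered profiles
\[
-B\ \le\ -B\psi_1\ \le\ \psi_2-B\psi_1\ \le\ \psi_2\ \le\ 1,
\]
reaching each when $n$ equals its mean. Set $b=0$ for $n\notin[-B,1]$. The third stage contributes
\[
-\frac{B^2}2\int\psi_1\int\psi_2^\gamma\mc L\psi_1+O(B)
\]
to $J_+$, and the other stages contribute $O(B)$. Since $\mc L\psi_1>0$ on the support of $\psi_2$, we have $J_+<0$ for large $B$. Multiply $b$ by a number slightly less than $1$ and mollify in $n$. This keeps $J_+<0$ and gives a smooth $b$ with $1+\partial_nb>0$.

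Now add $\chi(n)\sin(2\pi m\theta)$, where $\chi\not\equiv0$ is a bump supported to the left of the support of $b$, with $0\le\chi\le1$ and $|\chi'|<1$. This leaves $J_+$ unchanged. It adds to $J_-$ the amount
\[
(2\pi m)^{2s}\iint(|n|-\chi\sin2\pi\theta)^\gamma\chi\sin2\pi\theta\ dn\,d\theta,
\]
which tends to $-\infty$ as $m\to\infty$, because $\gamma>0$.
\end{proof}

Fix $0\le\chi_0\in C_0^\infty(\mc R)$, equal to $1$ on $\mc A_0$ and vanishing on $\phi_w(\mc B)$ for $|w|\ge1$.

\begin{Lem}\label{pump}
There is $c>0$ such that for every large $\Lambda$ we can modify $G$ on a compact subset of $\mc B$, and self-similarly on its copies, so that the resulting $\widetilde U,\widetilde H$ satisfy the following.
\begin{enumerate}[(a)]
\item $\widetilde H=H\circ\Theta$, where $\Theta$ is a diffeomorphism of each $\phi_w(\mc B)$ and the identity elsewhere. Its Jacobian is bounded above and below independently of $\Lambda$.
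\item There are $g\in C_0^\infty(\mc B)$, depending on $\Lambda$, and numbers $0<e_\Lambda\to0$ such that
\[
\widetilde U\cdot(-\Delta)^s\widetilde U\le\Lambda^{2s}\,\Sigma(g+e_\Lambda\chi_0)-c\rho^2\ell^{-3a-3}\quad\text{in }B_1\setminus\mc C.
\]
\item $\widetilde H_\#g$ is supported in $(-K_1,K_1)$, and $\mc P\widetilde H_\#g\le-c$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\nu_b$ be the density of the image of $\mc Lb\,dn\,d\theta$ under $n+b$. On each half-line $\mc P\nu_b$ is continuous and periodic in $\log|K|$, and $\int_1^Q\mc P\nu_b(\pm K)\,dK/K=J_\pm<0$. By Riemann sums, for large $m$ and $A_i=Q^{i/m}$,
\[
\sum_{i=1}^m\mc P\nu_b(K/A_i)\le-c\qquad\text{for all }K\ne0.
\]
The profile $A_ib(n/A_i,\theta)$ has density $A_i\nu_b(K/A_i)$, whose image under $\mc P$ is $A_i^{2+\gamma}\mc P\nu_b(K/A_i)$. Choose disjoint intervals in $(\frac12,\frac7{10})$ whose measures for $j(0,\eta)\,d\eta$ are proportional to $A_i^{-2-\gamma}$. Let $0\le\chi_i\le1$ be bumps supported in them and equal to $1$ outside sets of very small measure. For small $\eps$ put
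\[
\mathbf b(n,\eta,\theta)=\sum_i\chi_i(\eta)\,\eps A_i\,b\Big(\frac n{\eps A_i},\theta\Big),\qquad F=(|U|^2+2\mathbf b)^{1/2}.
\]
Then $1+\partial_n\mathbf b$ is bounded above and below, and $F\mc LF=\mc L\mathbf b+O(\eps^2)$. Let $\nu_\eps$ be the density of the image of $F\mc LF\,j\,dn\,d\eta\,d\theta$ under $n+\mathbf b$. The function $\eps^{-1}\nu_\eps(\eps K)$ has bounded support and is uniformly close to a fixed positive multiple of $\sum_iA_i^{-1-\gamma}\nu_b(K/A_i)$. We can therefore fix $\eps$ so that $\sup\mc P\nu_\eps<0$, all levels involved lie in $(-K_1/2,K_1/2)$, and $F/|U|$ is close to $1$.

Let $\mathbf c$ be the mean-zero solution of $\partial_\theta^2\mathbf c=-2\mathbf b$, and add $\Lambda^{-2}\rho^{-2}\mathbf c(n,\eta,\Lambda\eta)$ to $G$. Since $|\nabla\eta|=1$, \eqref{swirl} gives
\[
|\widetilde U|=F+O(\Lambda^{-1}),\qquad\widetilde H=n+\mathbf b+O(\Lambda^{-1}),
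\]
evaluated at $\theta=\Lambda\eta$. The errors are compactly supported and are $O(\Lambda^{-1})$ in every $C^k$ norm as functions of $(n,\eta,\theta)$. So $\Theta(n,\eta)=(\widetilde H,\eta)$ satisfies (a).

Let $g=(F\mc LF)(n,\eta,\Lambda\eta)$. Then $\widetilde H_\#g(K)$ is the integral in $\eta$ of $gj/\partial_n\widetilde H$ along $\widetilde H=K$. Averaging in the fast variable shows that it converges uniformly to $\nu_\eps$, which gives (c).

For smooth $\Psi(x,\theta)$ with compact support in $\{\eta>0\}$, the standard expansion of a pseudodifferential operator on oscillating functions gives, uniformly in $x$,
\[
(-\Delta_7)^s[\Psi(x,\Lambda\eta)]=\Lambda^{2s}(\mc L\Psi)(x,\Lambda\eta)+o(\Lambda^{2s}).
\]
Rescale $\phi_w(\mc A)$ to $\mc A$. The modifications on the other copies of $\mc B$ lie at a fixed distance, so as before they contribute $O(1)$. Hence $\widetilde U\cdot(-\Delta)^s\widetilde U=\Lambda^{2s}(g+o(1))$ there, uniformly in $w$. This proves (b) on the copies of $\mc A_0$. On the rest, (b) follows from Lemma \ref{base}(c).
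\end{proof}

\subsection{Conclusion of the proof}

We drop the tildes. Tubes for the new $H$ are the preimages under $\Theta$ of the old ones, and $\chi_0\circ\Theta=\chi_0$. For $\nu\in C_0^\infty(-K_0,K_0)$ put $[\nu]=\nu(H)\psi$. Here $\psi\ge0$ is smooth on $\mc B$, vanishes near $\eta=\frac12$ and $\eta=\frac7{10}$, and is normalized so that $H_\#[\nu]=\nu$.

\emph{Step 1: the field $v$.} A path on the level $K$ that comes close to $\mc C$ crosses some sphere $\phi_w(\partial B_{3/4})$ with $|K|<Q^{|w|}K_1$. The crossing point lies in $\phi_w(\mc B)$. By Lemma \ref{base}(b), the support of $\chi_0$ is thus covered by finitely many tubes, each leading into some $\phi_{w_m}(\mc B)$ on levels $|K|<Q^{|w_m|}K_1$. We choose these tubes and a partition of unity for the old $H$, and pull them back by $\Theta$. Lemma \ref{transport} gives
\[
g+e_\Lambda\chi_0\sim[\nu_0]+\sum_{m\ge1}[\nu_m]_{w_m},\qquad\nu_0=H_\#g,
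\]
where for $m\ge1$ the $\nu_m$ are supported in $(-K_1,K_1)$ and $0\le\nu_m\le Ce_\Lambda$. The constant and the number of terms are independent of $\Lambda$. Fix $\Lambda$ so large that $\nu=\sum_{m\ge0}\nu_m$ satisfies $\mc P\nu<0$.

Let $\Xi=\sum_{m\ge0}\mc T^m\nu$. This function is smooth, and it equals $|K|^{-1-\gamma}\mc P\nu(K)<0$ for $|K|\ge K_1$. Put $\xi=\zeta(|K|/K_1)\Xi$. Since $\Xi=\nu+\mc T\Xi$,
\[
\nu-\xi+\mc T\xi=\Big(\zeta\Big(\frac{|K|}{QK_1}\Big)-\zeta\Big(\frac{|K|}{K_1}\Big)\Big)\Xi\le0.
\]
The tubes joining $\mc B$ to the $\phi_i(\mc B)$ show that $\sum_i[\xi]_i\sim[\mc T\xi]$. Hence there is a divergence-free $v_0\in C_0^\infty(\mc R)$ with
\[
g+e_\Lambda\chi_0+v_0\cdot\nabla H=[\nu_0]+\sum_{m\ge1}[\nu_m]_{w_m}-\sum_i[\xi]_i+[\mc T\xi].
\]
Apply $\Sigma$ to this identity. For $m\ge1$ we have $\Sigma([\nu_m]_{w_m})\le\Sigma[\nu_m]$ by positivity. In $B_{1/2}$ we have $\Sigma(\sum_i[\xi]_i)=\Sigma[\xi]$. So there the right side becomes at most $\Sigma[\nu-\xi+\mc T\xi]\le0$. With $v=\Lambda^{2s}\sum_w\lambda^{a|w|}v_0\circ\phi_w^{-1}$, Lemma \ref{pump}(b) gives
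\begin{align}
U\cdot(-\Delta)^sU+v\cdot\nabla H\le-c\rho^2\ell^{-3a-3}\quad\text{in }B_{1/2}\setminus\mc C.\label{linear}
\end{align}
Averaging over $O(2)$, we may take $v$ symmetric. We have $|\nabla^mU|+|\nabla^mv|\le C_m\ell^{-a-m}$, and $\rho\ge c\ell$ on the support of $v$.

\emph{Step 2: the nonlinear inequality.} Write $H[z]=\frac12|z|^2+R_iR_j(z_iz_j)$. Multiply $U$ by a radial cutoff between $B_2$ and $B_3$. The identity $\Div(U\otimes U)=\Delta(Gx')$ holds in distributions across $\mc C$, since $\mc C$ lies on a line and $2a+1<4$. So $H[U]-H$ is harmonic in $B_2$. Near $\mc C$, the cutoff and the replacement of $H$ by $H[U]$ change the left side of \eqref{linear} by $O(\rho^2\ell^{-a-2})$. Thus \eqref{linear} survives, with a smaller $c$, in a neighborhood of $\mc C$.

Split the kernels at distance $c\ell$, and use $|v|\le CR^{-a}$ for the far part. This gives $|H[v]|\le C\ell^{-2a}$ and $|\nabla H[v]|+|(-\Delta)^sv|\le C\ell^{-2a-1}$ near $\mc C$.

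Let $u=AU+v$. Both fields are invariant under rotations of $x'$, and a reflection of $x'$ reverses $U$ and preserves $v$. Every scalar that is odd in $U$ therefore vanishes. So $H[u]=A^2H[U]+H[v]$ and
\[
u\cdot\big((-\Delta)^su+\nabla H[u]\big)=A^2\big(U\cdot(-\Delta)^sU+v\cdot\nabla H[U]\big)+v\cdot\big((-\Delta)^sv+\nabla H[v]\big).
\]
Near $\mc C$ this is at most $(C-cA^2)\rho^2\ell^{-3a-3}$, which is nonpositive for large $A$. Hence \eqref{LEI} holds for test functions supported near $\mc C$ but away from $\mc C$ itself.

\emph{Step 3: passing across $\mc C$.} The region where $\ell$ is comparable to $\lambda^{-k}$ has measure at most $C\lambda^{(d-5)k}$. By interpolation, a smooth localization of $u$ to it has squared $H^s$ norm at most $C\lambda^{(d-\delta)k}$. The integral of $|u||H[u]|\ell^{-1}$ over it obeys the same bound. Since $d<\delta$, we get $u\in H^s$, and $\Div u=0$ on $\R^5$. We may also apply \eqref{LEI} to $(1-\zeta(\lambda^k\ell))\varphi$ and let $k\to\infty$.

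Finally, $|u|\ge A|U|$, and every small ball $B_r(x)$ with $x\in\mc C$ contains a copy of $\mc O$ of size comparable to $r$. This gives the lower bound in Theorem \ref{sharp}.\qed

\section*{Appendix}

We complete the proof of Theorem \ref{main} with the covering argument of \cite{CKN}.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\alpha>1$. Let $Y$ be the set of $x$ with $E_k(x)>k^\alpha r_k^\delta$ for infinitely many $k\ge1$. By Lemma \ref{poinc}, $\mc S\setminus Y$ lies in a countable union of sets $Z$ as in Proposition \ref{moderate}, so it is $\mc H^h$-null.

Given $\eps>0$, choose for each $x\in Y$ such a radius $r_k<\eps$. Vitali's lemma gives disjoint balls $B_i$ from this family whose fivefold dilates cover $Y$. If $\rho_i$ are their radii, then
\[
\sum_ih(5\rho_i)\le C\sum_i\mu(B_i\times B_i)\le C\mu(\{|y-z|<2\eps\}).
\]
The right side tends to zero with $\eps$. Hence $\mc H^h(Y)=0$.
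\end{proof}

\end{document}
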